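# Maximum list k-colourable induced subgraphs in H-free graphs: the complete dichotomy for k ≥ 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henderson, Smith-Roberge, Spirkl and Whitman showed that a maximum-weight list $k$-colourable induced subgraph of a $(P_5+rK_1)$-free graph can be found in polynomial time. For every $k\ge2$ we determine exactly which graphs can replace $P_5+rK_1$ in this theorem, assuming $\mathsf P\ne\mathsf{NP}$. This was known only for $k\ge5$. The main step is that the independent sets of an $sP_4$-free graph are covered by polynomially many induced cographs. We also extend the theorem of Henderson et al. to list homomorphisms, and lower the exponent of the running time from $O(k^4)$ to $O(k^2)$.

## 1. Introduction

An instance of **WML$k$CIS** consists of an $n$-vertex graph $G$, lists $L(v)\subseteq[k]$ and nonnegative rational vertex weights. The task is to find a maximum-weight induced subgraph that has a proper colouring from the lists. For $k=1$ this is Maximum Weight Independent Set (MWIS). When all lists are $\{1,2\}$, it is equivalent to Odd Cycle Transversal (OCT). Running times below omit a factor polynomial in the bit length of the weights.

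### Previous results

- WML$k$CIS is polynomial-time solvable on $(P_5+rK_1)$-free graphs (Henderson et al. [14]). Counting the vertices guessed by their algorithm gives time $n^{O(k^4)}$ for fixed $r$. Independently, Lokshtanov, Rzążewski, Saurabh, Sharma and Zehavi [15] solved the more general list homomorphism version in time $n^{O(k^4)}$, for $r=0$.
- It is polynomial-time solvable on $sP_3$-free graphs (Galby, Lima, Munaro and Nikabadi [10]).
- Unweighted OCT is NP-hard on $H$-free graphs if $H$ is not a disjoint union of paths [4], or if $H$ contains an induced $P_6$ or $P_5+P_2$ [8].
- For $k\ge5$, WML$k$CIS is NP-hard on $(P_4+P_2)$-free graphs [7]. With the results above, this gives a dichotomy for $k\ge5$.
- In September 2026, Galby, Lima, Munaro and Nikabadi [11] solved WML2CIS on $sP_4$-free graphs in quasi-polynomial time $n^{O_s(\log n)}$. They cover the independent sets by $n^{O_s(\log n)}$ induced cographs. Such a cover also follows from work of Nikabadi and Rzążewski [18].

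As recorded in [11], the classification into polynomial and NP-hard cases was open for $k\in\{2,3,4\}$.

### New results

**Theorem 1.** Fix $k\ge2$ and a graph $H$. WML$k$CIS is polynomial-time solvable on $H$-free graphs if, for some $s$,

- $H$ is an induced subgraph of $P_5+sK_1$ or of $sP_3$, or
- $k=2$ and $H$ is an induced subgraph of $sP_4$.

In all other cases it is NP-hard, even with unit weights. The classification for $k=2$ also holds for OCT.

The new cases come from the next two theorems.

**Theorem 2.** Given an $sP_4$-free graph $G$, one can compute in time $n^{O(s^2)}$ a family of $n^{O(s^2)}$ vertex sets, each inducing a $P_4$-free graph, such that every independent set of $G$ is contained in one of them. Consequently WML2CIS, OCT and MWIS can be solved in time $n^{O(s^2)}$ on $sP_4$-free graphs.

To my knowledge, no polynomial-time algorithm was known even for MWIS on $2P_4$-free graphs.

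**Theorem 3.** For every $k\ge3$, WML$k$CIS with unit weights is NP-hard on $(P_4+P_2)$-free graphs.

We also strengthen the theorem of [14] on its own graph class. Let $\Gamma$ be a loopless graph with vertex set $[k]$. A *solution for $L$* is a map $\varphi\colon F\to[k]$, where $F\subseteq V(G)$, such that $\varphi(v)\in L(v)$ for all $v\in F$ and $\varphi(u)\varphi(v)\in E(\Gamma)$ for every edge $uv$ of $G[F]$. Given rational weights $w(v,c)\ge0$, **Maximum Partial List $\Gamma$-Colouring** asks for a solution maximising $\sum_{v\in F}w(v,\varphi(v))$. Taking $\Gamma=K_k$ covers WML$k$CIS.

Colours $c,d$ *clash* if $cd\notin E(\Gamma)$; in particular, each colour clashes with itself. Let $p\le k^2$ be the number of ordered clashing pairs, and let $\omega$ denote the clique number.

**Theorem 4.** Maximum Partial List $\Gamma$-Colouring can be solved on $(P_5+rK_1)$-free graphs in time $n^{O((r+1)(kr+p)\,\omega(\Gamma))}$, and on $P_5$-free graphs in time $n^{O(k\,\omega(\Gamma))}$. In particular, WML$k$CIS can be solved on $(P_5+rK_1)$-free graphs in time $n^{O((r+1)^2k^2)}$.

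Theorem 4 contains the main theorems of [14] and [15] and improves both running times. It also improves the bound $n^{O_r(k^3)}$ stated in [20] for the decision problem List $k$-Colouring on this class. The exponent must grow with $k$ unless $\mathsf{FPT}=\mathsf{W[1]}$ [20]. The classification for $k=1$ remains open.

## 2. Notation and tools

We write $N[X]$ for the closed neighbourhood of $X$, and $N(X)=N[X]\setminus X$. Two vertex sets *touch* if they intersect or are joined by an edge. Otherwise they are *anticomplete*. We identify a vertex set with the subgraph it induces, and we assume $n\ge2$ in running times.

Besides the results listed above, we use the following.

- **(T1)** [21] A connected $P_4$-free graph with at least two vertices has a partition into two nonempty sets that are complete to each other. In particular, its diameter is at most 2.
- **(T2)** [2] Consider a family of nonempty subsets of a finite linearly ordered set, each a union of at most $d$ intervals. If no $\nu+1$ members are pairwise disjoint, then some set of at most $2d^2\nu$ points meets every member. (The result in [2] concerns closed real intervals. Apply it with integer endpoints and round the points down.)
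- **(T3)** [6, 13] A graph with no odd hole and no odd antihole is perfect. MWIS is polynomial-time solvable on perfect graphs.
- **(T4)** [3] A connected $P_5$-free graph has a dominating clique or a dominating induced $P_3$.
- **(T5)** [16] MWIS is polynomial-time solvable on $P_5$-free graphs. By guessing up to $r$ vertices of the solution, it is solvable in time $n^{O(r+1)}$ on $(P_5+rK_1)$-free graphs [14].

## 3. Proof of Theorem 2

Covering families of this kind go back to Lozin and Mosca [17].

### 3.1 Packings

A family $\mathcal B$ of nonempty connected $P_4$-free vertex sets is *tame* if, whenever two members touch and their union is $P_4$-free, one contains the other. Subfamilies of tame families are tame. A *packing* is a subfamily whose members are pairwise anticomplete. The union of a packing is $P_4$-free.

The next lemma adapts Farber's argument [9] for maximal independent sets in $2K_2$-free graphs.

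**Lemma 5.** Let $\mathcal B$ be a tame family of at most $n$ sets whose union is $sP_4$-free. In time $n^{O(s)}$ one can list $n^{O(s)}$ packings such that the union of any packing is contained in the union of a listed one.

*Proof.* Say that $B'$ *blocks* $B$ if $B'$ touches $B$ and $B'\not\subseteq B$. A packing $\mathcal P$ is *saturated* if every member of $\mathcal B\setminus\mathcal P$ is blocked by a member of $\mathcal P$.

Suppose that $B\notin\mathcal P$ is not blocked. Then all members of $\mathcal P$ touching $B$ are subsets of $B$, and replacing them by $B$ gives a packing. Its union is strictly larger, because $B$ is connected and $B\notin\mathcal P$. So it suffices that our list include every saturated packing.

Order $\mathcal B$ as $B_1,B_2,\dots$ by nonincreasing size. To *extend a packing greedily after $t$*, scan $B_{t+1},B_{t+2},\dots$ and add each set that is anticomplete to all sets chosen so far.

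For each pair $i<t$ such that $B_i\cup B_t$ contains an induced $P_4$, let $\mathcal B_{i,t}$ consist of the sets $B_j$ such that

- $j<t$ and $B_j$ is anticomplete to $B_t$, and
- $B_j$ is either contained in $B_i$ or anticomplete to $B_i$.

The union of $\mathcal B_{i,t}$ splits into two anticomplete parts. One lies in $B_i$ and is $P_4$-free. The other is anticomplete to a $P_4$ in $B_i\cup B_t$. Hence this union is $(s-1)P_4$-free.

The algorithm first lists the greedy extension of the empty packing after $0$. Then, for each pair $i<t$ as above, it recursively lists packings of $\mathcal B_{i,t}$, adds $B_t$ to each, and extends greedily after $t$. There are no such pairs when $s=1$, so the time and the output size are $n^{O(s)}$.

We show by induction on $s$ that every saturated packing $\mathcal P$ is listed. For $B_j\notin\mathcal P$, let $\beta(j)$ be the least index of a member of $\mathcal P$ that blocks $B_j$. Call $j$ *late* if $\beta(j)>j$. If no index is late, then every nonmember of $\mathcal P$ touches an earlier member, so $\mathcal P$ is the first packing listed.

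Otherwise choose a late $i$ with $t=\beta(i)$ maximum. For every $B_j\notin\mathcal P$ we then have
$$j>t\ \Rightarrow\ \beta(j)<j,\qquad\qquad j<t\ \Rightarrow\ \beta(j)\le t.\tag{1}$$

The sets $B_i$ and $B_t$ touch, and $B_t\not\subseteq B_i$. Also $B_i\not\subseteq B_t$, because they are distinct and $|B_i|\ge|B_t|$. By tameness, $B_i\cup B_t$ contains an induced $P_4$.

Let $\mathcal P'=\mathcal P\cap\{B_1,\dots,B_{t-1}\}$. Its members are anticomplete to $B_t$, and none blocks $B_i$. Thus $\mathcal P'\subseteq\mathcal B_{i,t}$. If $B_j\in\mathcal B_{i,t}\setminus\mathcal P'$, then $\beta(j)\le t$ by (1), and $\beta(j)\ne t$ because $B_j$ is anticomplete to $B_t$. So $\mathcal P'$ is saturated in $\mathcal B_{i,t}$, and the recursive call lists it. By the first part of (1), $\mathcal P$ is the greedy extension of $\mathcal P'\cup\{B_t\}$ after $t$. ∎

### 3.2 A source of tame families

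Let $G'$ be a graph and let $S'\subseteq V(G')$. For $u\in V(G')$, let $\sigma(u)$ be the set of components of $S'$ that meet $N[u]$. Call $W\subseteq V(G')$ *closed* if $u\in W$ and $\sigma(v)\subseteq\sigma(u)$ imply $v\in W$.

Let $B(u)$ be the component containing $u$ of the closed set $\{v:\sigma(v)\subseteq\sigma(u)\}$. Define
$$\mathcal B(G',S')=\{B(u): u\in V(G'),\ B(u)\text{ is }P_4\text{-free}\}.$$

**Lemma 6.** The family $\mathcal B(G',S')$ is tame, and it contains every component of every closed $P_4$-free set.

*Proof.* Call a set *full* if it contains every component of $S'$ that it touches. Unions of full sets are full.

Every component $C$ of a closed set $W$ is full. Indeed, let $v\in C$ and $K\in\sigma(v)$. Each $z\in K$ has $\sigma(z)=\{K\}\subseteq\sigma(v)$, so $K\subseteq W$. As $K$ is connected and touches $C$, we get $K\subseteq C$.

We claim that every nonempty connected full $P_4$-free set $C$ has a *top vertex*, meaning a vertex $u\in C$ with $\sigma(v)\subseteq\sigma(u)$ for all $v\in C$. If $C$ contains no component of $S'$, any $u$ works. If it contains exactly one, take $u$ in that component. Otherwise $C\cap S'$ is disconnected, so it lies on one side of the partition of $C$ given by (T1). Any vertex on the other side is complete to $C\cap S'$ and is a top vertex.

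Now suppose that $B(x),B(y)\in\mathcal B(G',S')$ touch and that their union $C$ is $P_4$-free. Then $C$ is connected and full, so it has a top vertex $u$, say $u\in B(x)$. Every $v\in C$ satisfies $\sigma(v)\subseteq\sigma(u)\subseteq\sigma(x)$, so $C\subseteq B(x)$. This proves tameness.

Finally, let $C$ be a component of a closed $P_4$-free set $W$, and let $u$ be a top vertex of $C$. Then $C\subseteq B(u)\subseteq W$. Since $B(u)$ is connected, $C=B(u)$. ∎

We need one more fact about cographs.

**Lemma 7.** If $S$ is $P_4$-free and $J\subseteq S$ is independent, then $J$ has a linear order in which $N(z)\cap J$ is an interval for every $z\in S$.

*Proof.* Suppose that $z,z'\in S$ have a common neighbour $a\in J$, and that there are $x\in J\cap N(z)\setminus N(z')$ and $y\in J\cap N(z')\setminus N(z)$. If $zz'$ is an edge, then $x,z,z',y$ is an induced path. Otherwise $x,z,a,z'$ is an induced path. Both are impossible.

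So any two of the sets $N(z)\cap J$ are disjoint or nested. Order $J$ by a depth-first traversal of their inclusion forest. ∎

### 3.3 The covering family

We use induction on $s$. If $G$ is $P_4$-free, output $\{V(G)\}$. Otherwise $s\ge2$; put $m=4s-3$.

**Construction.** For each tuple $\mathbf Q=(Q_1,\dots,Q_m)$ of induced $P_4$'s of $G$, with repetitions allowed, let
$$X_{\mathbf Q}=\{v: v\in N[Q_i]\text{ for at most one index } i\}.$$
This set is $(s-1)P_4$-free. Indeed, an induced $(s-1)P_4$ in $X_{\mathbf Q}$ has only $m-1$ vertices. It is therefore anticomplete to some $Q_i$, which gives an induced $sP_4$ in $G$.

Let $\mathcal A$ be the union of the families obtained recursively for all the graphs $G[X_{\mathbf Q}]$. Output every member of $\mathcal A$.

In addition, for every $A\in\mathcal A$, every $v\in V(G)$ and every $T\subseteq V(G)$ with $|T|\le32(m-1)$, put
$$S=(A\setminus N(v))\cup\{v\},\qquad G'=G-N(T),\qquad S'=S\setminus N(T).\tag{2}$$
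Apply Lemma 5 to $\mathcal B(G',S')$ and output the union of each listed packing.

All output sets are $P_4$-free. Each level of the induction multiplies the time and the output size by $n^{O(s)}$, so both are $n^{O(s^2)}$.

**Correctness.** Let $I$ be an independent set. Call $J\subseteq I$ *thin* if $J\subseteq X_{\mathbf Q}$ for some $\mathbf Q$. Equivalently, the sets $N[Q_i]\cap J$ for $i\in[m]$ are pairwise disjoint. The empty set is thin. By induction, every thin set lies in a member of $\mathcal A$, so we may assume that $I$ is not thin.

*Step 1: choosing $A$, $v$ and $T$.* Let $J$ be a minimal subset of $I$ that is not thin. Choose $v\in J$, and choose $A\in\mathcal A$ containing $J\setminus\{v\}$. The set $S$ in (2) contains $J$. It is $P_4$-free, because $v$ is isolated in it. Order $J$ by Lemma 7.

For $u\in V(G)$, let $h(u)$ be the smallest interval of $J$ containing $N[u]\cap J$; it may be empty. For an induced $P_4$ $Q$ of $G$, let $h(Q)=\bigcup_{u\in Q}h(u)$. This is a union of at most four intervals, and it contains $N[Q]\cap J$.

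Each $h(Q)$ is nonempty, since otherwise the tuple $(Q,\dots,Q)$ would show that $J$ is thin. For the same reason, no $m$ of the sets $h(Q)$ are pairwise disjoint. By (T2), some $T\subseteq J$ with $|T|\le32(m-1)$ meets every $h(Q)$.

Define $G'$ and $S'$ by (2). Since $T\subseteq J\subseteq I$, we have $I\subseteq V(G')$ and $J\subseteq S'$. Every vertex of $T$ is isolated in $G'$.

*Step 2: a $P_4$-free set containing $I\cup S'$.* Let
$$W_0=\{u\in V(G'): N[u]\cap J\text{ meets at most one component of }S'\}.$$
Clearly $S'\subseteq W_0$. Also $I\subseteq W_0$, because $|N[u]\cap J|\le1$ for $u\in I$.

Suppose that $W_0$ contains an induced $P_4$, say $Q$. Choose $u\in Q$ and $t\in T\cap h(u)$. In $G'$ the vertex $t$ is isolated and $u$ is not, so $t\notin N[u]$. Hence there are $x,y\in N[u]\cap J$ with $x<t<y$.

As $u\in W_0$, the nonadjacent vertices $x$ and $y$ lie in the same component of $S'$. By (T1) they have a common neighbour $z\in S'$. Since $N(z)\cap J$ is an interval, $z$ is adjacent to $t$. This contradicts the fact that $t$ is isolated in $G'$. So $W_0$ is $P_4$-free.

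*Step 3: a closed $P_4$-free set containing $I$.* Call a component of $S'$ *marked* if it meets $J$. Let
$$W=\{u\in V(G'):\sigma(u)\text{ contains at most one marked component}\}.$$
This set is closed. It is a subset of $W_0$, so it is $P_4$-free.

Suppose that some $x\in I$ has two distinct marked components $K,K'\in\sigma(x)$. Then $x\notin S'$. In the connected set $K$, the vertex $x$ has a neighbour. It also has a non-neighbour there, namely any vertex of $J\cap K$. So $K$ has an edge $ab$ such that $x$ is adjacent to $a$ but not to $b$. Let $c$ be a neighbour of $x$ in $K'$. Then $b,a,x,c$ is an induced path in $I\cup S'\subseteq W_0$, contrary to Step 2. Hence $I\subseteq W$.

By Lemma 6, the components of $W$ form a packing of $\mathcal B(G',S')$. By Lemma 5, some output set contains $W$, and therefore contains $I$. This proves the first assertion of Theorem 2.

### 3.4 Two colours

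The reduction in this subsection is due to Galby et al. [11]. We include a proof for completeness.

For each ordered pair $(S_1,S_2)$ of members of the covering family, form a graph $G^*$ as follows. Its vertices are the pairs $(v,i)$ with $i\in\{1,2\}$, $v\in S_i$ and $i\in L(v)$. The vertex $(v,i)$ has the weight of $v$. Join $(u,i)$ to $(v,i)$ when $uv\in E(G)$, and join $(v,1)$ to $(v,2)$ by a *cross edge* when both exist.

Independent sets of $G^*$ correspond, with the same weight, to partial list colourings whose $i$th colour class lies in $S_i$. Some pair $(S_1,S_2)$ captures an optimum. By (T3), it remains to show that $G^*$ has no odd hole or odd antihole.

Suppose that $D$ is one. It is connected and contains an induced $P_4$. Both layers of $G^*$ are $P_4$-free, so $D$ uses a cross edge. Cross edges lie in no triangle, whereas every edge of an antihole on at least seven vertices does. Since the antihole on five vertices is a hole, $D$ is a hole.

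The cross edges of $D$ form a matching of even size $2q$. Deleting them leaves $2q$ induced paths inside the layers, each with one or two edges. If one of these paths is a single edge $(u,i)(v,i)$, then $D$ also contains the adjacent vertices $(u,3-i)$ and $(v,3-i)$, so $D$ has length 4. Otherwise $D$ has length $6q$. Both lengths are even, a contradiction.

So WML2CIS is solvable in time $n^{O(s^2)}$. OCT and MWIS are special cases. This proves Theorem 2. ∎

## 4. Proof of Theorem 3

Computing the independence number $\alpha(G_0)$ is NP-hard even when a partition of $V(G_0)$ into three independent sets $V_1,V_2,V_3$ is given. Indeed, subdividing every edge of a graph twice increases $\alpha$ by the original number of edges [19], and the resulting graph has an obvious 3-colouring.

Construct $G$ on the vertex set $V(G_0)\cup Z$, where $Z=\{z_e:e\in E(G_0)\}$.

- The sets $V_1,V_2,V_3$ are pairwise complete. Each vertex of $V_i$ has list $\{i\}$.
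- Let $e=uv$ with $u\in V_i$ and $v\in V_j$, and let $\ell$ be the third index. Then $z_e$ has list $\{i,j\}$ and is adjacent to $u$, to $v$ and to all of $V_\ell$.

There are no other edges. All lists are subsets of $[3]\subseteq[k]$.

Every $U\subseteq V(G_0)$ has exactly one colouring from its lists, and this colouring is proper. It extends to $z_e$ if and only if $U$ does not contain both ends of $e$. Since $Z$ is independent, the optimum with unit weights is
$$\max_{U\subseteq V(G_0)}\big(|U|+|E(G_0)|-|E(G_0[U])|\big)=|E(G_0)|+\alpha(G_0).$$
The equality holds because deleting one end of each edge of $G_0[U]$ leaves an independent set.

Suppose that $D\subseteq V(G)$ induces $P_4+P_2$. As $Z$ is independent, both components of $D$ meet $V(G_0)$. As the sets $V_i$ are pairwise complete, $D\cap V(G_0)$ lies in one of them, say $V_1$.

The set $D$ contains no $z_e$ with $e$ between $V_2$ and $V_3$, since such a vertex would have neighbours in both components. Every other $z_e$ has exactly one neighbour in $V_1\cup Z$. But $V_1$ is independent, so the middle edge of the $P_4$ has an end in $Z$, and this end has two neighbours in $D$. This contradiction shows that $G$ is $(P_4+P_2)$-free. ∎

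## 5. Proof of Theorem 4

Throughout this section $G$ is $(P_5+rK_1)$-free. So any set that is anticomplete to an independent set of size $r$ is $P_5$-free. To "guess" means to try all possibilities.

We combine the candidate-component method of [1, 14, 15] with an induction on the clique number of the *solution*, modelled on the "monitors" of [5]. The saving comes from splitting the instance at only $O(r+1)$ vertices for each unit decrease of this clique number.

### 5.1 Splitting and isolating

Versions of the first lemma appear in [14, 15].

**Lemma 8.** Let $S$ be connected, let $A\subseteq N(S)$ be independent, and let $B$ be anticomplete to $S$. If $S\cup A\cup B$ is $P_5$-free, then some $Y\subseteq A$ with $|Y|\le2$ satisfies $N(Y)\cap B=N(A)\cap B$.

*Proof.* Take a minimal $Y\subseteq A$ satisfying the equality, and suppose that it contains distinct vertices $a_1,a_2,a_3$. By minimality there are $b_1,b_2,b_3\in B$ such that $a_i$ is the only neighbour of $b_i$ in $Y$. Relabel so that either $b_1b_2$ is a non-edge or $b_1,b_2,b_3$ form a triangle.

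Let $P$ be an induced path from $a_1$ to $a_2$ with interior in $S$. In the first case $b_1Pb_2$ is an induced path on at least five vertices. In the second case $Pb_2b_3$ is one. Both are impossible. ∎

A list assignment $L'$ is *split at $x$* if the following holds for every edge $uv$ joining two different parts of the partition
$$\{x\},\quad N(x),\quad V(G)\setminus N[x]:$$
no colour of $L'(u)$ clashes with a colour of $L'(v)$. In that case, solutions for $L'$ on the three parts can be combined freely.

**Lemma 9.** Given $L$ and $x$, one can list in time $n^{O(kr+p)}$ assignments $L'\subseteq L$, each split at $x$, such that every solution for $L$ is a solution for one of them. For $r=0$, time $n^{O(k)}$ suffices.

*Proof.* Put $A=N(x)$ and $B=V(G)\setminus N[x]$. Consider a solution $\varphi$ with colour classes $I_1,\dots,I_k$. If $c$ and $d$ clash, no edge joins $I_c$ to $I_d$.

For each colour $d$, guess a set $Z_d\subseteq I_d\cap B$ of size $\min(r,|I_d\cap B|)$. Put $M_d=B\setminus N[Z_d]$ if $|Z_d|=r$, and $M_d=\emptyset$ otherwise. Then $I_d\cap B\subseteq Z_d\cup M_d$.

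Let $c$ clash with $d$. The set $\{x\}\cup(I_c\cap A)\cup M_d$ is anticomplete to $Z_d$, so it is $P_5$-free if $M_d\neq\emptyset$. By Lemma 8, or trivially if $M_d=\emptyset$, we can guess $Y_{cd}\subseteq I_c\cap A$ of size at most 2 with
$$N(Y_{cd})\cap M_d=N(I_c\cap A)\cap M_d.$$
Define
$$B_d=Z_d\cup\Big(M_d\setminus\bigcup_{c\text{ clashing with }d}N(Y_{cd})\Big).$$
Then $I_d\cap B\subseteq B_d$, and $B_d$ is anticomplete to $I_c\cap A$ whenever $c$ and $d$ clash.

Obtain $L'$ from $L$ in three steps.

1. For each $d$, delete $d$ from the lists of all vertices in $B\setminus B_d$.
2. For each clashing pair $(c,d)$, delete $c$ from the lists of all vertices in $A\cap N(B_d)$.
3. Guess whether $x$ is coloured, and if so, its colour in $L(x)$. If $x$ is uncoloured, empty its list. Otherwise keep only that colour at $x$, and delete all colours clashing with it from the lists in $A$.

Every guess gives an assignment split at $x$, and the correct guess preserves $\varphi$. There are at most $(k+1)(n+1)^{kr+2p}$ guesses. If $r=0$, then $M_d=B$ for all $d$. So $Y_{cd}$ can be chosen independently of $d$, and $(k+1)(n+1)^{2k}$ guesses suffice. ∎

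**Lemma 10.** In time $n^{O(k+r)}$ one can compute a family $\mathcal R$ of vertex sets with the following property. Let $F\subseteq V(G)$ be $k$-colourable and $P_5$-free, with more than $2r$ components. Then each component $C$ of $F$ is contained in some $R\in\mathcal R$ that is anticomplete to $F\setminus C$.

*Proof.* By (T4), $C$ has a connected dominating set $S$ of size at most $\max(k,3)$. Pick one vertex from each of $2r$ other components of $F$, and divide these vertices into two sets $Z_1,Z_2$ of size $r$. Put $M_j=V(G)\setminus N[S\cup Z_j]$. Each component of $F\setminus C$ misses $Z_1$ or $Z_2$, so $F\setminus C\subseteq M_1\cup M_2$.

The set $C\cup M_j$ is anticomplete to $Z_j$, so it is $P_5$-free. Partition $C\setminus S$ into $k$ independent sets. Apply Lemma 8 to each of them, once with $B=M_1$ and once with $B=M_2$. This gives $Y\subseteq C\setminus S$ with $|Y|\le4k$ such that
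$$M=(M_1\cup M_2)\setminus N(Y)$$
is anticomplete to $C$. Also $F\setminus C\subseteq M$. Hence $R=V(G)\setminus N[M]$ is as required.

The set $R$ is determined by $S,Z_1,Z_2,Y$. Let $\mathcal R$ consist of the sets obtained from all choices of these $O(k+r)$ vertices. ∎

### 5.2 Depth

We define recursively when $F\subseteq V(G)$ has *depth at most $d$*. Sets of size at most one have depth at most $d$ for every $d\ge0$. For $d\ge1$, a set $F$ also has depth at most $d$ if either

- **(i)** for some $x\in V(G)$, both $F\cap N(x)$ and $F\setminus N[x]$ have depth at most $d-1$; or
- **(ii)** $F$ is $P_5$-free and has more than $2r$ components, each of depth at most $d-1$.

This property is monotone in $d$.

**Lemma 11.** Every $F\subseteq V(G)$ with $\omega(F)\le q$ has depth at most $(6r+4)q$.

*Proof.* We use induction on $q$. The case $q=0$ is trivial. Let $q\ge1$ and put $d_0=(6r+4)(q-1)$.

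Call $X\subseteq F$ *reducing* for $F$ if $\omega(F\setminus N[X])<q$. If such an $X$ exists, then $F$ has depth at most $d_0+|X|$. To see this, apply (i) successively to the vertices of $X$, each time continuing with the non-neighbours. Each set split off lies in $F\cap N(x)$ for some $x\in F$. So these sets and the final remainder have clique number less than $q$, and have depth at most $d_0$ by induction.

Next we show that a connected $P_5$-free set $C$ with $\omega(C)\le q$ has a reducing set of size at most 3. This is clear if $C$ has a dominating set of size at most 3. Otherwise, by (T4), $C$ has an inclusion-minimal dominating clique $K$ with $|K|\ge2$. Pick $x\in K$. By minimality, some $x'\in C\setminus K$ has $x$ as its only neighbour in $K$.

Let $D$ be a component of $C\setminus N[\{x,x'\}]$. Some $y\in K\setminus\{x\}$ has a neighbour in $D$. If $y$ were not complete to $D$, there would be an induced path $x',x,y,a,b$ with $a,b\in D$. So $y$ is complete to $D$, and $\omega(D)<q$. Thus $\{x,x'\}$ is reducing for $C$.

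There are now three cases.

- If $F$ contains an induced $P_5$, say $P$, then a maximal independent set of $F\setminus N[P]$ has fewer than $r$ vertices. Together with $P$ it dominates $F$, which gives a reducing set of size at most $r+4$.
- If $F$ is $P_5$-free with at most $2r$ components, then it has a reducing set of size at most $6r$.
- Otherwise each component of $F$ has depth at most $d_0+3$, so $F$ has depth at most $d_0+4$ by (ii).

In each case the depth is at most $d_0+6r+4$. ∎

### 5.3 The algorithm

First we make all optima unique. Scale the weights to integers and multiply them by $2^{nk}$. Then add a different one of $2^0,\dots,2^{nk-1}$ to each of the $nk$ weights $w(v,c)$. Distinct solutions now have distinct weights, and an optimum for the new weights is an optimum for the old ones.

Let $\operatorname{opt}(L)$ be the unique optimum for a list assignment $L$. Write $L|U$ for the assignment obtained by emptying all lists outside $U$.

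The procedure $\operatorname{Solve}(L,d)$ returns the heaviest of the following candidates. Items 2 and 3 are used only when $d\ge1$.

1. Each solution for $L$ that colours at most one vertex.
2. For each $x\in V(G)$ and each $L'$ from Lemma 9, the union of the three solutions $\operatorname{Solve}(L'|U,d-1)$, where $U$ ranges over $\{x\}$, $N(x)$ and $V(G)\setminus N[x]$.
3. Compute $\operatorname{Solve}(L|R,d-1)$ for all $R\in\mathcal R$, and keep the results whose domains are nonempty and connected. The candidate is the union of a maximum-weight subfamily with pairwise anticomplete domains.

By induction on $d$, every candidate is a solution for $L$.

**Implementing item 3.** This is MWIS in the graph whose vertices are the retained solutions, two being adjacent when their domains touch. This is the "blob graph" of [12], and it is $(P_5+rK_1)$-free, as observed in [14].

Indeed, suppose that domains $C_1,\dots,C_5$ form an induced path in the blob graph. Their union is connected, and a shortest path from $C_1$ to $C_5$ inside it has at least five vertices. So this union contains an induced $P_5$ of $G$. If $r$ further domains completed an induced $P_5+rK_1$ in the blob graph, one vertex from each would complete an induced $P_5+rK_1$ in $G$.

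By (T5), item 3 takes time $n^{O((r+1)(k+r))}$ apart from its recursive calls.

**Correctness.** Let $\varphi=\operatorname{opt}(L)$ have domain $F$. We show by induction on $d$ that if $F$ has depth at most $d$, then $\operatorname{Solve}(L,d)=\varphi$. If $|F|\le1$, item 1 finds $\varphi$.

Suppose that (i) holds with the vertex $x$. Choose $L'$ from Lemma 9 such that $\varphi$ is a solution for $L'$. Solutions on the three parts $U$ combine freely, so the restriction of $\varphi$ to each $U$ is $\operatorname{opt}(L'|U)$. Its domain has depth at most $d-1$. By induction, item 2 finds $\varphi$.

Suppose that (ii) holds. The set $F$ is $k$-colourable, because $\Gamma$ has no loops. For each component $C$ of $F$, take $R$ from Lemma 10. Since $R$ is anticomplete to $F\setminus C$, any solution for $L|R$ can replace $\varphi|_C$ in $\varphi$. Hence $\varphi|_C=\operatorname{opt}(L|R)$. By induction, all these restrictions are retained in item 3. The candidate from item 3 is then at least as heavy as $\varphi$, and so equals $\varphi$.

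The domain of any solution has clique number at most $\omega(\Gamma)$. By Lemma 11,
$$\operatorname{Solve}\big(L,(6r+4)\,\omega(\Gamma)\big)=\operatorname{opt}(L).$$

**Running time.** We have $p\ge k$. So each call makes $n^{O(kr+p)}$ recursive calls and does $n^{O((r+1)(kr+p))}$ further work. The total is $n^{O((r+1)(kr+p)\,\omega(\Gamma))}$. For $r=0$, both bounds per call are $n^{O(k)}$, and the total is $n^{O(k\,\omega(\Gamma))}$. For $\Gamma=K_k$ we have $p=\omega(\Gamma)=k$, which gives $n^{O((r+1)^2k^2)}$. This proves Theorem 4. ∎

## 6. Proof of Theorem 1

For every $k\ge2$, OCT is the special case of WML$k$CIS in which all lists are $\{1,2\}$. By [4, 8], it is NP-hard with unit weights unless $H$ is a disjoint union of paths containing neither $P_6$ nor $P_5+P_2$. So assume that $H$ has this form.

If $H$ contains $P_5$, then $H=P_5+rK_1$ for some $r$, and Theorem 4 applies.

Otherwise $H$ is an induced subgraph of some $sP_4$. For $k=2$, Theorem 2 applies. For $k\ge3$ there are three cases.

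- If $H$ is $P_4$-free, then it is an induced subgraph of some $sP_3$, and [10] applies.
- If $H=P_4+rK_1$, then Theorem 4 applies.
- Otherwise $H$ contains an induced $P_4+P_2$, and Theorem 3 gives NP-hardness. ∎

## References

1. A. Agrawal, P. T. Lima, D. Lokshtanov, P. Rzążewski, S. Saurabh, R. Sharma. Odd Cycle Transversal on $P_5$-free graphs in polynomial time. *ACM Trans. Algorithms*, 2025.
2. N. Alon. Piercing $d$-intervals. *Discrete Comput. Geom.* 19 (1998).
3. G. Bacsó, Zs. Tuza. Dominating cliques in $P_5$-free graphs. *Period. Math. Hungar.* 21 (1990).
4. N. Chiarelli, T. R. Hartinger, M. Johnson, M. Milanič, D. Paulusma. Minimum connected transversals in graphs: new hardness results and tractable cases using the price of connectivity. *Theoret. Comput. Sci.* 705 (2018).
5. M. Chudnovsky, J. King, Mi. Pilipczuk, P. Rzążewski, S. Spirkl. Finding large $H$-colorable subgraphs in hereditary graph classes. *SIAM J. Discrete Math.* 35 (2021).
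6. M. Chudnovsky, N. Robertson, P. Seymour, R. Thomas. The strong perfect graph theorem. *Ann. of Math.* 164 (2006).
7. J.-F. Couturier, P. A. Golovach, D. Kratsch, D. Paulusma. List coloring in the absence of a linear forest. *Algorithmica* 71 (2015).
8. K. K. Dabrowski, C. Feghali, M. Johnson, G. Paesani, D. Paulusma, P. Rzążewski. On cycle transversals and their connected variants in the absence of a small linear forest. *Algorithmica* 82 (2020).
9. M. Farber. On diameters and radii of bridged graphs. *Discrete Math.* 73 (1989).
10. E. Galby, P. T. Lima, A. Munaro, A. Nikabadi. Maximum list $r$-colorable induced subgraphs in $kP_3$-free graphs. arXiv:2505.00412.
11. E. Galby, P. T. de Lima, A. Munaro, A. Nikabadi. Odd Cycle Transversal on $H$-free graphs. arXiv:2609.30900.
12. P. Gartland, D. Lokshtanov, Ma. Pilipczuk, Mi. Pilipczuk, P. Rzążewski. Finding large induced sparse subgraphs in $C_{>t}$-free graphs in quasipolynomial time. *STOC 2021*.
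13. M. Grötschel, L. Lovász, A. Schrijver. The ellipsoid method and its consequences in combinatorial optimization. *Combinatorica* 1 (1981).
14. C. Henderson, E. Smith-Roberge, S. Spirkl, R. Whitman. Maximum $k$-colourable induced subgraphs in $(P_5+rK_1)$-free graphs. arXiv:2410.08077.
15. D. Lokshtanov, P. Rzążewski, S. Saurabh, R. Sharma, M. Zehavi. Maximum Partial List $H$-Coloring on $P_5$-free graphs in polynomial time. arXiv:2410.21569.
16. D. Lokshtanov, M. Vatshelle, Y. Villanger. Independent set in $P_5$-free graphs in polynomial time. *SODA 2014*.
17. V. V. Lozin, R. Mosca. Maximum regular induced subgraphs in $2P_3$-free graphs. *Theoret. Comput. Sci.* 460 (2012).
18. A. Nikabadi, P. Rzążewski. Induced packing treewidth. arXiv:2607.07595.
19. S. Poljak. A note on stable sets and colorings of graphs. *Comment. Math. Univ. Carolin.* 15 (1974).
20. P. Rzążewski. Parameterized complexity of $k$-Coloring in graphs with no long induced paths. arXiv:2608.17835.
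21. D. Seinsche. On a property of the class of $n$-colorable graphs. *J. Combin. Theory Ser. B* 16 (1974).
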